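\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\bF}{\mathbb F}
\newcommand{\E}{\mathrm E}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}[1]{\widetilde{#1}}
\DeclareMathOperator{\bias}{bias}
\setlist[enumerate]{label=(\alph*),itemsep=1pt,topsep=3pt}

\title{Locally Uniform Hashing at Full Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tornado tabulation is a fast hashing scheme of Bercea, Beretta, Klausen, Houen, and Thorup [FOCS'23]. They proved that it is locally uniform: if some of the hash bits select at most $|\Sigma|/2$ keys in expectation, where $|\Sigma|$ is the size of one table, then with high probability the other bits are fully random on the selected keys.

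We show that with $d$ derived characters the same hash function is locally uniform on $(1-o(1))\,d\,|\Sigma|$ selected keys, where the $o(1)$ term vanishes as $d$ grows. This is optimal, since there are sets of $(d+1)|\Sigma|+2$ keys on which it always fails. We also determine the error probability up to this limit. For $k|\Sigma|$ selected keys and large $|\Sigma|$, the worst-case error probability is $|\Sigma|^{-\gamma\pm O(k^{3/4})}$, where
\[
\gamma=\min_{j\ge1}\ j\,(d-k+k/2^j).
\]
The upper bound does not depend on the length of the keys. It allows the selection to depend on the hash values of up to $|\Sigma|^{9/10}$ query keys. With arbitrarily many query keys we still reach $\Omega(d|\Sigma|)$ selected keys.
\end{abstract}

\section{Introduction}

A hash function that is stored in small tables cannot be fully random on a large input. Many algorithms need less than that. Their behavior is decided by the keys that hash into one small region, and it suffices that the hash function is fully random on those keys. Dahlgaard, Knudsen, Rotenberg, and Thorup~\cite{DKRT} showed how to use this property, now called \emph{local uniformity}, to transfer analyses from fully random hashing to mixed tabulation. Bercea, Beretta, Klausen, Houen, and Thorup~\cite{BBKHT} introduced \emph{tornado tabulation}, which has the same property with a much smaller error probability.

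Both results stop before the number of keys in the region reaches the size $|\Sigma|$ of a single table. Yet the hash function has a table for each of its $d$ derived characters. In the known bounds, these extra tables lower the error probability but do not raise the number of keys. This paper asks how many keys the tables can support together, and at what error probability.

We show that almost every entry of the $d$ tables supports one key. We also find the trade-off between the number of keys and the error probability, up to a lower-order term in the exponent. The hash function is not changed in any way.

\subsection{Tornado tabulation hashing}

Keys are strings $x=x_1\cdots x_c\in\Sigma^c$. Characters and hash values are bit strings, $\cR$ is the set of hash values, and we write $s=|\Sigma|$. A \emph{simple tabulation} function on $\Sigma^b$ maps $y$ to $T_1[y_1]\oplus\cdots\oplus T_b[y_b]$, where the table entries are independent and uniform.

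Take independent simple tabulation functions $\der h_l:\Sigma^{c+l-1}\to\Sigma$ for $l=0,\dots,d$, and $\widehat h:\Sigma^{c+d}\to\cR$. The \emph{derived key} $\der x=\der h(x)\in\Sigma^{c+d}$ is given by
\[
\der x_i=x_i\quad(i<c),\qquad
\der x_c=x_c\oplus\der h_0(x_1\cdots x_{c-1}),\qquad
\der x_{c+l}=\der h_l(\der x_1\cdots\der x_{c+l-1})\quad(1\le l\le d).
\]
The tornado tabulation hash function of~\cite{BBKHT} is $h(x)=\widehat h(\der x)$. It can be evaluated with $c+d$ lookups.

\subsection{Theoretical Results}

\noindent\textbf{Linear independence.}
View a string $y\in\Sigma^b$ as the vector over $\bF_2$ with ones in the coordinates $(i,y_i)$. Simple tabulation is then a uniformly random linear map. It is therefore fully random on a set of vectors exactly when they are linearly independent, as observed by Thorup and Zhang~\cite{TZ}. So the question is when the derived keys are linearly independent.

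\medskip\noindent\textbf{Query and selected keys.}
We use the model of~\cite{BBKHT}. There is a set $Q\subseteq\Sigma^c$ of \emph{query keys} and a \emph{selector} $f:\Sigma^c\times\cR\times\cR^Q\to\{0,1\}$ with $f(q,\cdot,\cdot)=1$ for $q\in Q$. The set of \emph{selected keys} and its nominal size are
\[
X=\{x: f(x,h(x),h|_Q)=1\},\qquad
\mu=\sum_x p_x,\quad\text{where }p_x=\max_{\varphi\in\cR^Q}\Pr_{r\in\cR}[f(x,r,\varphi)=1].
\]
A fixed set $X$ is the special case where $Q=\emptyset$ and $f$ ignores the hash values. Then $\mu=|X|$.

The main theorem of~\cite{BBKHT} states that if $s\ge 2^8$ and $\mu\le s/2$, then the derived selected keys $\der h(X)$ are linearly dependent with probability at most
\begin{equation}\label{eq:old}
7\mu^3(3/s)^{d+1}+2^{-s/2}.
\end{equation}

\medskip\noindent\textbf{Full capacity.}
For real $k$ with $1\le k\le d-1$, define
\[
\gamma(k,d)=\min_{j\in\{1,2,\dots\}} j\,\bigl(d-k+k2^{-j}\bigr).
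\]
We always have $d-k\le\gamma(k,d)\le d-k/2$. For $k\le0.92\,d$ the minimum is attained at $j=1$, so $\gamma(k,d)=d-k/2$. For $k=(1-\eps)d$ with small $\eps$, we have $\gamma(k,d)=\Theta(d\,\eps\log(1/\eps))$. Our main result is the following.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $h$ be a random tornado tabulation hash function with $d$ derived characters, and let $1\le k\le d-1$. Consider a selector with $\mu\le ks$ and at most $s^{9/10}$ query keys. Then the derived selected keys are linearly dependent with probability at most
\[
d^{Cd}\,s^{-\gamma(k,d)+Ck^{3/4}} .
\]
\end{theorem}

\noindent\textbf{Local uniformity.}
Split the output bits of $h$ into selection bits and free bits, and suppose that $f$ reads only selection bits. The free bits of the tables of $\widehat h$ are then independent of $\der h$ and $X$. So, as in~\cite{BBKHT}, the free bits are fully random on $X$ whenever $\der h(X)$ is linearly independent. Using $\gamma(k,d)\ge d-k$ we obtain the following.

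\begin{corollary}\label{cor:local}
Let $0<\eps\le1/2$, $d\ge(4C/\eps)^4$ and $s\ge d^{4C/\eps}$. Suppose that $f$ reads only selection bits, $|Q|\le s^{9/10}$ and $\mu\le(1-\eps)\,d\,s$. Then, with probability at least $1-s^{-\eps d/2}$ over $\der h$ and the selection bits, the free bits are fully random on $X$.
\end{corollary}

\noindent\textbf{Lower bound.}
The range and the exponent are both tight up to lower-order terms, already for fixed sets. Logarithms are binary.

\begin{theorem}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item If $c\ge2$ and $s\ge d+2$, there is a set of $(d+1)s+2$ keys whose derived keys are always linearly dependent.
\item If $1\le k\le d-1$, $c\ge2\log k+6$ and $s\ge64k^2$, there is a set of at most $ks$ keys whose derived keys are linearly dependent with probability at least $s^{-\gamma(k,d)-6\log(4k)}$.
\end{enumerate}
\end{theorem}

Thus the exponent must fall as the number of keys grows. In particular, we will see that the formula~\eqref{eq:old} is false at $\mu=8s$ when $s$ is large.

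\medskip\noindent\textbf{Many query keys.}
Applications such as linear probing use a single query key, so the bound on $|Q|$ in Theorem~\ref{thm:main} is mild. Without it we can prove two slightly weaker statements.

\begin{theorem}\label{thm:manyQ}
Let $1\le k\le d-1$, and consider any selector with $\mu\le ks$. For an absolute constant $C$:
\begin{enumerate}
\item $\der h(X)$ is linearly dependent with probability at most $d^{Cd}s^{-d+Ck}$.
\item Except with probability $d^{Cd}s^{-\gamma(k,d)+Ck^{3/4}}$, the rank of $\der h(X)$ is at least $|X|-Ck^{2/3}$.
\end{enumerate}
\end{theorem}

We do not know whether Theorem~\ref{thm:main} holds for every $Q$. Our constants are also large. The bounds say something only when $s$ is at least a large power of $d$, so they do not apply to 8-bit characters. For $\mu\le s/2$, the explicit bound~\eqref{eq:old} remains the better one.

\subsection{Techniques and relation to earlier work}

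The closest result is~\eqref{eq:old}. For mixed tabulation with constant $c$ and $d$, the bound of~\cite{DKRT} allows $\mu\le s/(1+\Omega(1))$ with error probability $O(s^{1-\lfloor d/2\rfloor})$. The tornado-mix variant of~\cite{BBKHT} handles more keys by enlarging two tables, but stays within half the size of the largest table. Aamand, Bercea, Houen, Klausen, and Thorup~\cite{ABHKT} added lower tail bounds for the number of selected keys, building on~\eqref{eq:old}. For fixed sets, Pagh and Pagh~\cite{PP} obtain uniform hashing in near-optimal space with a different construction. We know of no earlier local uniformity bound for these tabulation schemes in which $\mu$ exceeds the size of the largest table.

If the $d$ derived characters of all keys were independent, the capacity $(1-o(1))ds$ would be a version of the classical results on sparse random vectors and XORSAT~\cite{Calkin,PS}. Here they are far from independent. The first derived character comes from only $cs$ table entries, so it can be highly dependent on a set of $ds/2$ keys. The proof in~\cite{BBKHT} follows alternating cycles of collisions in the last two derived characters. There are about $(\mu/s)^n$ alternating paths on $n$ keys for each starting character, so that union bound diverges once $\mu>s$.

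Our proof has three steps.

\medskip\noindent\textbf{Small dependencies.}
We show that the only likely reason for many small dependencies is the presence of \emph{twins}, which are keys that agree in nearly all derived characters so far. More than $2^{j-1}$ keys stay twins through $l$ characters with probability at most about $s^{-jl}$. Otherwise, a $2^{1-j}$ fraction of the keys soon has no small dependency. This is the source of the formula for $\gamma$.

\medskip\noindent\textbf{Large dependencies.}
Suppose that some keys have many dependencies, all of them large. We show that the next derived character raises their rank by almost $s$. If it did not, some function of this character that is far from affine would satisfy all the existing dependencies. A Fourier argument makes this very unlikely. In the end only $O(k^{2/3})$ independent dependencies remain.

\medskip\noindent\textbf{The last dependencies.}
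The selection depends on the derived characters, so we cannot simply expose a few more characters to finish. Instead, we resample some entries of one table of $\widehat h$ and apply the second step to the union of the old and the new selected keys. This union has few dependencies, and by symmetry each of them is unlikely to lie among the old keys alone.

\medskip
Several ingredients come from earlier work. From~\cite{BBKHT} we take the use of linearly independent witnesses to handle the selection, and the cycle traversal in Lemma~\ref{lem:tiny}. Counting subsets to bound an upper tail is as in~\cite{SSS,BBKHT}. Lemma~\ref{lem:fourier} extends the Cauchy--Schwarz step in the Fourier analysis of the linearity test~\cite{BCHKS}. The last step combines sprinkling, as used for random graphs, with the symmetrization of Vapnik and Chervonenkis~\cite{VC}. Our hard instances generalize the sets $\{0,1\}\times A$ used in~\cite{DKRT,BBKHT}.

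\subsection{Paper Organization}

Section~\ref{sec:prelim} sets up notation and the union bound used throughout. Section~\ref{sec:light} controls collisions, and Section~\ref{sec:fourier} contains the Fourier estimates. Sections~\ref{sec:small} and~\ref{sec:large} treat small and large dependencies, and prove Theorem~\ref{thm:manyQ}. Section~\ref{sec:last} finishes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Conventions.}
All constants in $O(\cdot)$ are absolute. Until Section~\ref{sec:lower} we assume
\[
k_0\le k\le d-1,\qquad \mu\le ks,\qquad s\ge d^{C_0},
\]
where $k_0$ is a large integer constant and $C_0$ is a large constant. This loses nothing. If $s<d^{C_0}$ or $d\le k_0$, the claimed bounds are at least $1$ for large $C$. If $k<k_0<d$, we replace $k$ by $k_0$, which changes $\gamma$ by at most $k_0$.

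A probability is \emph{negligible} if it is at most $d^{O(d)}s^{-d}$. For example, $2^{-s^{1/20}}$ is negligible.

\paragraph{Levels.}
We fix $\der h_0$. The map $x\mapsto\der x_1\cdots\der x_c$ is then a fixed permutation, and we identify each key with its image. For $1\le l\le d$, the character of $x$ at \emph{level} $l$ is $g_l(x)=\der x_{c+l}$. Two keys \emph{collide} at level $l$ if they have the same character there. The sets $g_l^{-1}(\alpha)$ are the \emph{classes} of level $l$.

Let $v_l(x)$ be the vector of $\der x_1\cdots\der x_{c+l}$. Keys are \emph{$l$-independent} if their vectors $v_l$ are linearly independent. When we speak of independence, span, rank or bases of keys without naming a level, we mean $l=d$. A \emph{zero set} is a set of keys whose vectors $v_d$ sum to zero.

We say that $n$ pairs $\{x,y\}$ are \emph{fresh} at level $l$ if the vectors $v_{l-1}(x)+v_{l-1}(y)$ are linearly independent. Given the lower levels, $n$ fresh pairs all collide at level $l$ with probability $s^{-n}$. A single pair of distinct keys is always fresh. Also, $r+1$ keys that are $0$-independent all collide at $t$ given levels with probability $s^{-rt}$. Finally, the span of $r\ge1$ keys at level $0$ contains at most $2^{r-1}$ keys, since only sums with an odd number of terms can be keys.

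\paragraph{Obstructions.}
A set of keys is \emph{even} at level $l$ if every character occurs an even number of times in it at that level. It is \emph{almost even} if at most one character occurs an odd number of times. An \emph{$l$-obstruction} is a set of at least two keys that is almost even at each of the levels $1,\dots,l$.

For a set $I$ of keys, let $K_l(I)$ be the family of its subsets that are even at each of the levels $1,\dots,l$. This is a binary linear code, and its nonempty members are $l$-obstructions. The \emph{girth} of $I$ at level $l$ is the least size of a nonempty member of $K_l(I)$, or $\infty$ if there is none. We put $r_l(I)=|I|-\dim K_l(I)$. This is the rank of $I$ when only the characters at levels $1,\dots,l$ are kept, so it is monotone in both $l$ and $I$.

An \emph{information set} of a binary code $K$ is a set $B$ of coordinates such that restriction to $B$ is a bijection from $K$ to $\bF_2^B$. It has size $\dim K$ and meets every nonzero word. Choosing information sets one at a time gives the following fact.
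\begin{equation}\label{eq:info}
\parbox{0.85\textwidth}{If every nonzero word of $K$ has more than $(q-1)\dim K$ ones in a set $U$ of coordinates, then $U$ contains $q$ disjoint information sets.}
\end{equation}

\paragraph{Weights.}
The \emph{weight} of a key is $w_x=\min\{1,2p_x\}$. The weight of a set is the sum of the weights of its keys, so the total weight is at most $2ks$. We write $\pi(W)=\prod_{x\in W}w_x$. If $U$ has weight at most $\omega$, then
\begin{equation}\label{eq:sums}
\sum_{W\subseteq U,\ |W|=n}\pi(W)\le\frac{\omega^n}{n!},\qquad
\sum_{W\subseteq U}\pi(W)\le e^\omega,\qquad
\sum_{W\subseteq U,\ |W|\le n}\pi(W)\le\Bigl(\frac{e\omega}{n}\Bigr)^n\quad(n\le\omega).
\end{equation}
A key is \emph{forced} if $p_x>1-1/k$, and \emph{optional} otherwise. The set $F$ of forced keys contains $Q$. Put $L=s^{1/10}$. A level is \emph{light} if each of its classes has weight at most $L$.

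\paragraph{An enlarged selection.}
For the sake of Section~\ref{sec:last}, we analyze a superset of $X$. Consider the first light level, and call a class of this level \emph{free} if it contains no query key. Divide the free classes greedily into at most $5k$ \emph{groups} of weight at most $s$ each, by a rule that depends only on $\der h$. Fix an index $i\le5k$ and let $A$ be the $i$th group. If there is no such group, or no light level, let $A=\emptyset$.

The function $\widehat h$ has one table entry for each class in $A$. Obtain $h'$ from $h$ by replacing these entries by new independent ones. Then $h'|_Q=h|_Q$. Let $X'$ be the set of keys selected under $h'$, and put
\[
X^+=F\cup X\cup X'.
\]
A set $W$ is \emph{admissible} if the keys of $W\setminus F$ are independent modulo the span of $Q$. This depends only on $\der h$. A set is \emph{present} if it is admissible and contained in $X^+$. Subsets of present sets are present, and if $W$ is present then so is $F\cup W$.

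\begin{lemma}\label{lem:union}
\leavevmode
\begin{enumerate}
\item If the events $\cE_W$ are determined by $\der h$, then
\[
\Pr[\,\cE_W\text{ holds for some present }W\,]\le\sum_W\pi(W)\Pr[\cE_W].
\]
The same holds conditionally on any number of the lowest levels.
\item Let $U$ be a set of weight at most $\omega$ that is determined by $\der h$. Except with probability $2^{-6\omega}$, every present set has fewer than $6\omega$ keys in $U$.
\item Except with negligible probability, every present set has at most $(k+10)s$ keys.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\der h$ and an admissible $W$. We claim that $\Pr[W\subseteq X^+]\le\pi(W)$. We may discard the keys of weight $1$, which include the forced keys. If now $W\subseteq X^+$, then $W$ can be split into $W_0\subseteq X$ and $W_1\subseteq X'$.

Fix such a split. Each of the values in $h|_{W_0}$, $h'|_{W_1}$ and $h|_Q$ is an xor of table entries, so it is described by a vector indexed by entries. Identifying every new entry with the entry it replaces maps these vectors linearly to the derived keys. Hence the vectors for $W_0$ and $W_1$ are linearly independent modulo those for $Q$. So $(h|_{W_0},h'|_{W_1})$ is uniform and independent of $h|_Q$, and the split occurs with probability at most $\prod_{x\in W}p_x$. There are $2^{|W|}$ splits, which proves the claim and (a).

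For (b), let $n=\lceil6\omega\rceil$. By the claim and~\eqref{eq:sums}, the probability is at most $\omega^n/n!\le(e/6)^n$.

For (c), let $\mu'=\sum_{x\notin F}p_x\le ks$. Then $|F|+\mu'\le ks/(1-1/k)\le(k+2)s$. The case $W_1=\emptyset$ above shows that $X\setminus F$ has at most $(\mu')^s/s!$ admissible subsets of size $s$ in expectation. If a present set has at least $\mu'+2s$ keys in $X\setminus F$, there are at least $(\mu'+s)^s/s!$ such subsets. By Markov's inequality, this has probability at most $(1+1/k)^{-s}$. All keys of $X^+\setminus(F\cup X)$ lie in classes of $A$. By (b), a present set has fewer than $6s$ keys there, except with probability $2^{-6s}$.
\end{proof}

\begin{lemma}\label{lem:obstruction}
If $Z\subseteq X^+$ is dependent, then $Z\cup Q$ contains a zero set $Y\cup\{x\}$ in which $Y$ is a present $d$-obstruction.
\end{lemma}

\begin{proof}
Extend a basis of $Q$ to a basis $I$ of $Z\cup Q$. Then $I$ is present. Some key $x\in Z\cup Q$ lies outside $I$, and $v_d(x)$ is the sum of the vectors of a subset $Y\subseteq I$. This set is almost even at every level. It has at least two keys because derived keys are distinct and nonzero.
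\end{proof}

\section{Light levels and twins}\label{sec:light}

Put $\nu=\lceil400d/\log s\rceil\le d$ and $J=\lceil\log k\rceil$. Losing $\nu$ levels is cheap, because
\begin{equation}\label{eq:nu}
s^{j\nu}\le s^j\,2^{400dj}\le d^{O(d)}s^j\qquad\text{for }1\le j\le J.
\end{equation}

\begin{lemma}\label{lem:light}
Except with negligible probability, fewer than $\nu$ levels fail to be light, and every present set has fewer than $6L$ keys in each class of each light level.
\end{lemma}

\begin{proof}
Fix the levels below $l$ and let $r=\lfloor\log L\rfloor$. Consider the ordered $0$-independent $(r+1)$-tuples of keys that all collide at level $l$. Give each tuple the product of the weights of its keys. The expected total weight of these tuples is at most $(2ks)^{r+1}s^{-r}$.

The span of at most $r$ keys has weight at most $2^{r-1}\le L/2$. So a class of weight above $L$ contributes at least $(L/2)^{r+1}$. By Markov's inequality, level $l$ fails to be light with probability at most
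\[
s(4k/L)^{r+1}\le s\cdot s^{-(\log s)/200}\le s^{-(\log s)/400}.
\]
Hence $\nu$ levels fail with probability at most $2^ds^{-d}$. The second claim follows from Lemma~\ref{lem:union}(b) and a union bound over the $ds$ classes.
\end{proof}

Two keys are \emph{$l$-twins} if they collide at every light level below $l$. This is an equivalence relation. We define
\[
P(j,l)=s^{-j(l-4)}+s^{-d}.
\]

\begin{lemma}\label{lem:twins}
Let $1\le j\le J$ and $1\le l\le d$. Except with probability $d^{O(d)}P(j,l)$, no present set contains more than $2^{j-1}$ mutual $l$-twins, and every set of mutual $l$-twins has weight at most $2k$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:light}, we may assume that there are at least $l-\nu$ light levels below $l$. Consider the ordered $0$-independent $(j+1)$-tuples whose keys all collide at some $l-\nu$ levels. By~\eqref{eq:nu}, their expected total weight is at most
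\[
2^d(2ks)^{j+1}s^{-j(l-\nu)}\le d^{O(d)}s^{-j(l-3)}.
\]
Any set of more than $2^{j-1}$ keys contains $j+1$ keys that are $0$-independent. So the first claim follows from Lemma~\ref{lem:union}(a). In a set of weight above $2k\ge2^{j-1}+1$, the $0$-independent $(j+1)$-tuples have total weight at least $1$. So the second claim follows from Markov's inequality.
\end{proof}

We call a level \emph{balanced} if, for every $n$, any $n$ of its classes have total weight at most $9k\,n^{2/3}s^{1/3}$.

\begin{lemma}\label{lem:balanced}
Except with negligible probability, the following holds for every $l$. If level $l$ is light and every set of mutual $l$-twins has weight at most $2k$, then level $l$ is balanced.
\end{lemma}

\begin{proof}
Fix the levels below $l$. A \emph{triple} is an ordered triple of keys, no two of which are $l$-twins. Let $\Gamma$ be the total weight of the triples that lie within one class of level $l$. Two triples \emph{conflict} if a key of one collides with a key of the other at a light level below $l$.

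Let $q=\lceil\sqrt s\,\rceil$ and consider $q$ triples without conflicts. Restrict all vectors to the light levels below $l$. The three vectors of a triple $(x,y,z)$ are distinct, so the two differences given by $\{x,y\}$ and $\{x,z\}$ are linearly independent. Different triples have disjoint supports. Hence the $2q$ pairs are fresh at level $l$. It follows that the conflict-free sequences of $q$ triples, each lying within one class, have expected total weight at most $((2ks)^3/s^2)^q=(8k^3s)^q$.

Suppose that level $l$ is light and $\Gamma\ge16k^3s$. Among the triples counted by $\Gamma$, those in conflict with a given triple have weight at most $9dL^3$. So the conflict-free sequences have total weight at least $(16k^3s-9dL^3q)^q\ge(12k^3s)^q$. This has probability at most $(2/3)^q$, which is negligible.

Now assume that $\Gamma<16k^3s$ and that sets of mutual $l$-twins have weight at most $2k$. A class of weight $\omega\ge8k$ contributes at least $\omega(\omega-2k)(\omega-4k)\ge\frac38\omega^3$ to $\Gamma$. So the cubes of the class weights sum to at most $\frac83\Gamma+(8k)^3s\le(9k)^3s$. H\"older's inequality finishes the proof.
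\end{proof}

\section{Fourier analysis of one level}\label{sec:fourier}

For $\phi:\Sigma\to\{\pm1\}$ and $\xi\in\Sigma$, let $\check\phi(\xi)=\E_{\alpha\in\Sigma}[\phi(\alpha)(-1)^{\langle\xi,\alpha\rangle}]$. Let $\bias(\phi)=\max_\xi|\check\phi(\xi)|$. Recall that $\sum_\xi\check\phi(\xi)^2=1$. Throughout this section, the set $I$ of keys and the levels below $l$ are fixed.

\begin{lemma}\label{lem:fourier}
Let $B_1,B_2\subseteq I$ be disjoint sets, each of which meets every nonempty member of $K_{l-1}(I)$. Then, for any functions $\phi_x:\Sigma\to\{\pm1\}$,
\[
\Bigl|\E\prod_{x\in I}\phi_x(g_l(x))\Bigr|\le\prod_{x\in I\setminus(B_1\cup B_2)}\bias(\phi_x).
\]
\end{lemma}

\begin{proof}
For $\xi\in\Sigma^I$, consider $\E\prod_x(-1)^{\langle\xi_x,g_l(x)\rangle}$. The function $\der h_l$ has an independent entry for each class of each level $1,\dots,l-1$. So the expectation vanishes unless the $\xi_x$ xor to zero over each of these classes. Equivalently, for each bit position, the set of keys $x$ for which $\xi_x$ has a one in this position must belong to $K_{l-1}(I)$. Let $\Xi$ be the set of such $\xi$.

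Expanding each $\phi_x$, we see that the left-hand side is at most $\sum_{\xi\in\Xi}\prod_x|\check\phi_x(\xi_x)|$. For $i=1,2$, a member of $\Xi$ is determined by its restriction to $B_i$. Hence $\sum_{\xi\in\Xi}\prod_{x\in B_i}\check\phi_x(\xi_x)^2\le1$. Bound the factors outside $B_1\cup B_2$ by their maxima and apply the Cauchy--Schwarz inequality.
\end{proof}

The first consequence is that large sets rarely stay almost even. A \emph{combination} of $Z_1,\dots,Z_j$ is the symmetric difference of a nonempty subfamily.

\begin{lemma}\label{lem:survive}
Let $B_1,B_2$ be as in Lemma~\ref{lem:fourier}, and let $q\ge\sqrt s$ be an integer. Suppose that every combination of $Z_1,\dots,Z_j\subseteq I$ has at least $jq$ keys outside $B_1\cup B_2$. Then the probability that all $Z_a$ are almost even at each of the levels $l,\dots,l+t-1$ is at most $2^{-jt\min\{q,s\}/8}$.
\end{lemma}

\begin{proof}
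The hypothesis on $B_1$ and $B_2$ remains true at higher levels, so it suffices to treat $t=1$. For each $a$, there are $s+1$ choices for the set $O_a$ of characters that occur an odd number of times in $Z_a$. Fix these choices. Let $\sigma_1,\dots,\sigma_j:\Sigma\to\{\pm1\}$ be independent uniformly random functions, and put $\phi_x=\prod_{a:x\in Z_a}\sigma_a$. The indicator that our choices are the right ones equals
\[
\E_{\sigma_1,\dots,\sigma_j}\Bigl[\prod_a\prod_{\alpha\in O_a}\sigma_a(\alpha)\cdot\prod_{x\in I}\phi_x(g_l(x))\Bigr].
\]
By~\eqref{eq:info}, the code spanned by the $Z_a$ has $q$ disjoint information sets $D_1,\dots,D_q$ outside $B_1\cup B_2$. For each $i$, the $j$ functions $\phi_x$ with $x\in D_i$ are independent and uniformly random. By Lemma~\ref{lem:fourier} and H\"older's inequality, our choices are right with probability at most
\[
\E\prod_{i=1}^q\prod_{x\in D_i}\bias(\phi_x)\le\bigl(\E[\bias(\sigma_1)^q]\bigr)^j .
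\]
Hoeffding's inequality gives $\Pr[\bias(\sigma_1)>1/2]\le2se^{-s/8}$. Finally, $(s+1)(2^{-q}+2se^{-s/8})\le2^{-\min\{q,s\}/8}$.
\end{proof}

The second consequence is that one level can raise the rank by almost $s$. Let $\mathrm H$ be the binary entropy function.

\begin{lemma}\label{lem:increment}
Let $0<\delta<1/2$ and let $m\ge1$ be an integer. Suppose that some $Y\subseteq I$ has girth above $2m$ at level $l-1$ and satisfies $\dim K_{l-1}(Y)\ge m$. Then, except with probability $2^s(1-\delta)^m$,
\[
r_l(I)-r_{l-1}(I)\ge(1-\mathrm H(\delta))s-\log(2s).
\]
\end{lemma}

\begin{proof}
Map each $Z\in K_{l-1}(I)$ to the set of characters that occur an odd number of times in $Z$ at level $l$. This map is linear with kernel $K_l(I)$. The annihilator of its image is
\[
\cL=\Bigl\{\sigma:\Sigma\to\{\pm1\}\ :\ \prod_{x\in Z}\sigma(g_l(x))=1\text{ for all }Z\in K_{l-1}(I)\Bigr\}.
\]
Hence $r_l(I)-r_{l-1}(I)=s-\log|\cL|$.

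Deleting a key from $Y$ lowers $\dim K_{l-1}(Y)$ by at most one, so we may assume that the dimension is exactly $m$. By~\eqref{eq:info}, $K_{l-1}(Y)$ has disjoint information sets $B_1,B_2,B_3$. Fix $\sigma$ with $\bias(\sigma)\le1-2\delta$, and let $Z$ be uniform in $K_{l-1}(Y)$. Apply Lemma~\ref{lem:fourier} to $Y$, with $\phi_x=\sigma$ for $x\in Z$ and $\phi_x=1$ otherwise. This gives
\[
\Pr[\sigma\in\cL]\le\E_Z\,\E_{\der h_l}\prod_{x\in Z}\sigma(g_l(x))\le\E_Z\bigl[(1-2\delta)^{|Z\cap B_3|}\bigr]=(1-\delta)^m .
\]
So, except with probability $2^s(1-\delta)^m$, every $\sigma\in\cL$ has bias above $1-2\delta$. Such a $\sigma$ differs in fewer than $\delta s$ places from one of the $2s$ functions $\pm(-1)^{\langle\xi,\cdot\rangle}$. Therefore $|\cL|\le2s\cdot2^{\mathrm H(\delta)s}$.
\end{proof}

\section{Small obstructions}\label{sec:small}

The goal of this section is the following statement.

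\begin{proposition}\label{prop:girth}
Let $s\le G\le2ks$. There is an integer
\[
\lambda=\lambda(G)=\nu+O\bigl(\log^2k+(G/s)\log(4ks/G)\bigr)
\]
such that the following holds for $1\le l\le d-\lambda$ and $1\le j\le J$.
\begin{enumerate}
\item Except with probability $d^{O(d)}P(1,l)$, every present $(l+\lambda)$-obstruction has more than $G$ keys.
\item Except with probability $d^{O(d)}P(j,l)$, every present set $I$ has a subset of at least $|I|/2^{j-1}-\sqrt s$ keys whose girth at level $l+\lambda$ exceeds $G$.
\end{enumerate}
\end{proposition}

Put $\eta=k^{-14}$. We treat three ranges of sizes in turn: up to $4d$, up to $\eta s$, and up to $G$.

\subsection{At most $4d$ keys}

\begin{lemma}\label{lem:tiny}
A present $l$-obstruction with at most $4d$ keys exists with probability at most $d^{O(d)}s^{-(l-4)}$.
\end{lemma}

\begin{proof}
We may assume $l>4$. Let $Y$ be such an obstruction. For $i=l-1$ and $i=l$, match up the keys of $Y$ into pairs that collide at level $i$, leaving at most one key unmatched. The two matchings form disjoint cycles and at most one path, which may be a single key. List the keys along the cycles first and along the path last. Every prefix of $n$ keys then contains at least $n-1$ matching edges.

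Let $W$ be the shortest prefix in which the edges of one of the two matchings are not fresh at their level. If there is no such prefix, let $W=Y$. Put $n=|W|\ge2$. The set $W$ has two properties.
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item It contains $n-2$ collisions at levels $l-1$ and $l$ that are fresh within each level. These are found in the prefix of $n-1$ keys.
\item It contains a colliding pair at each of the levels $1,\dots,l-2$. Indeed, either $W=Y$, or the endpoints of some of the edges form a nonempty set that is even at all these levels.
\end{itemize}
A fixed set $W$ of $n\le4d$ keys has both properties with probability at most $(n^2/s)^{l-2}(n^2/s)^{n-2}$. By Lemma~\ref{lem:union}(a), the total probability is at most
\[
\sum_{n=2}^{4d}(2ks)^n(16d^2/s)^{l+n-4}\le d^{O(d)}s^{-(l-4)}.\qedhere
\]
\end{proof}

\subsection{At most $\eta s$ keys}

Let $\rho_i(W)$ be the largest number of pairs in $W$ that are fresh at level $i$ and collide there.

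\begin{lemma}\label{lem:expand}
Except with negligible probability, the following holds for every balanced level $l\le d-32$ and every integer $n$ with $2d\le n\le\eta s$. If a present set $W$ meets at most $n$ classes of level $l$, then
\[
\sum_{i=l+1}^{l+32}\rho_i(W)<6n .
\]
\end{lemma}

\begin{proof}
Fix the levels up to $l$. If the claim fails, there are $6n$ collisions at levels $l+1,\dots,l+32$ that are fresh within each level. Their endpoints form a present set of at most $12n$ keys inside $n$ classes of level $l$.

There are at most $(es/n)^n$ choices of the classes. Their weight is at most $\omega=9kn^{2/3}s^{1/3}$, and $\omega\ge12n$. By~\eqref{eq:sums}, the sum of $\pi$ over the possible sets of endpoints is at most $(e\omega/(12n))^{12n}$. Given the endpoints, there are at most $\binom{32\cdot72n^2}{6n}\le(384en)^{6n}$ choices of the collisions. Each choice is fresh and realized with probability at most $s^{-6n}$. By Lemma~\ref{lem:union}(a), the probability of failure for this $n$ is at most
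\[
\Bigl(\frac{es}{n}\Bigr)^n\Bigl(\frac{e\omega}{12n}\Bigr)^{12n}\Bigl(\frac{384en}{s}\Bigr)^{6n}
=\Bigl(O(k^{12})\,\frac ns\Bigr)^n\le\Bigl(\frac{k^{13}n}{s}\Bigr)^n .
\]
This is at most $s^{-n/2}$ for $n\le s^{1/4}$, and at most $2^{-n}$ for $n\le\eta s$. So the sum over $n\ge2d$ and over $l$ is negligible.
\end{proof}

\begin{lemma}\label{lem:medium}
Assume the conclusions of Lemmas~\ref{lem:light} and~\ref{lem:expand}, and let $l\le d-32$ be a light and balanced level. Then no present $(l+32)$-obstruction $Y$ with $|Y|\le\eta s$ satisfies either of the following:
\begin{enumerate}
\item $|Y|>4d$, and the girth of $Y$ at level $l$ exceeds $4d$;
\item $|Y|\ge\sqrt s$, and no two keys of $Y$ are $l$-twins.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Y$ exists. Call its nonempty intersections with the classes of level $l$ \emph{blocks}, and let $n$ be their number. In case (a), any $2d$ or fewer disjoint pairs in $Y$ are fresh at every level above $l$. So $\rho_i(Y)\ge2d$ for $l<i\le l+32$, and Lemma~\ref{lem:expand} forces $n\ge4d$. In case (b), we have $n\ge\sqrt s/(6L)\ge4d$.

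A block is \emph{closed} at level $i$ if two of its keys collide at level $i$, and \emph{open} otherwise. Let $o_i$ be the number of blocks that are open at level $i$. Since $Y$ is almost even at level $i$, all but at most one of these blocks contain a key that collides with a key of another block. These collisions define a graph on the blocks, and a spanning forest of it has at least $(o_i-1)/2$ edges. The corresponding pairs are fresh, as one sees from their characters at level $l$. Hence $\rho_i(Y)\ge(o_i-1)/2$, and Lemma~\ref{lem:expand} gives
\[
\sum_{i=l+1}^{l+32}o_i<12n+32\le13n .
\]
So fewer than $n/2$ blocks are open at $27$ or more of these levels. The other blocks are closed at $6$ or more levels, and we call them \emph{dense}.

We now choose $2d$ dense blocks such that, at any level above $l$, pairs taken from inside distinct chosen blocks are fresh. In case (a), any choice works. In case (b), say that two blocks conflict if a key of one collides with a key of the other at a light level below $l$. A block conflicts with at most $36dL^2$ others, and $n/2\ge s^{2/5}/12\ge2d(36dL^2+1)$. So we can choose $2d$ dense blocks without conflicts. Restricted to the light levels below $l$, the differences of the pairs are nonzero because $Y$ has no twins, and they have disjoint supports. So the pairs are fresh.

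The union $W$ of the chosen blocks meets $2d$ classes of level $l$ and has $\sum_i\rho_i(W)\ge6\cdot2d$. This contradicts Lemma~\ref{lem:expand}.
\end{proof}

\subsection{At most $G$ keys}

\begin{lemma}\label{lem:double}
Let $s\le G\le2ks$. There is an integer $\lambda_0=O(\log^2k+(G/s)\log(4ks/G))$ such that, except with negligible probability, the following holds for all $l\le d-\lambda_0$. If a present set $I$ has girth above $\eta s/2$ at level $l$, then it contains no $(l+\lambda_0)$-obstruction $Y$ with $\eta s/2<|Y|\le G$.
\end{lemma}

\begin{proof}
Put $G_i=(3/2)^i\eta s/2$. For $G_i<G$, put $t_i=\lceil72(1+G_i/s)\log(4ks/G_i)\rceil$, and let $\lambda_0$ be the sum of these numbers. There are $O(\log k)$ terms and the $G_i$ grow geometrically, so $\lambda_0$ has the stated order.

Fix a set $Y$ of size $n\in(G_i,G_{i+1}]$, and fix the levels up to some $l'$. Suppose that the girth of $Y$ at level $l'$ exceeds $G_i\ge2n/3$. Then $\dim K_{l'}(Y)\le1$, since the three nonzero words of a two-dimensional code have at most $2n$ ones in total. So Lemma~\ref{lem:survive} applies with $|B_1|,|B_2|\le1$, $j=1$, $Z_1=Y$ and $q=n-2$. The probability that $Y$ is almost even at the next $t_i$ levels is at most
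\[
2^{-t_i\min\{n,s\}/16}\le2^{-t_in/(24(1+G_i/s))}\le(4ks/G_i)^{-3n}.
\]
The sum of $\pi(Y)$ over all sets of size $n$ is at most $(2eks/n)^n\le(4ks/G_i)^{2n}$. So some present $Y$ of size $n$ behaves in this way with probability at most $2^{-n}$. The sum over $n$ and $l'$ is negligible, and we assume that there is no such $Y$.

Now let $l_i=l+t_0+\dots+t_{i-1}$. Suppose that the girth of $I$ at level $l_i$ exceeds $G_i$, which is true for $i=0$. Then $I$ contains no $l_{i+1}$-obstruction of size in $(G_i,G_{i+1}]$. In particular, its girth at level $l_{i+1}$ exceeds $G_{i+1}$. The lemma follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:girth}]
Let $\lambda=\nu+32+\lambda_0$. Assume the conclusions of Lemmas~\ref{lem:light}, \ref{lem:balanced}, \ref{lem:expand} and~\ref{lem:double}. Assume also that of Lemma~\ref{lem:twins} for $j$ and $l$, taking $j=1$ for part (a). Let $l'<l+\nu$ be the first light level with $l'\ge l$. Being $l'$-twins is the same as being $l$-twins, so level $l'$ is balanced.

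For (a), we may assume by Lemma~\ref{lem:tiny} that every present $l$-obstruction has more than $4d$ keys. By Lemma~\ref{lem:medium}(a), every present $(l'+32)$-obstruction then has more than $\eta s$ keys. So every present set has girth above $\eta s$ at level $l'+32$, and Lemma~\ref{lem:double} gives the claim.

For (b), keep one key from each class of $l$-twins in $I$. This leaves at least $|I|/2^{j-1}$ keys. Among them, take a maximal family of disjoint nonempty members of $K_{l'+32}$, each of size at most $\eta s/2$. Their union has fewer than $\sqrt s$ keys. Otherwise, some of them would have a union of size between $\sqrt s$ and $\eta s$, contradicting Lemma~\ref{lem:medium}(b). After deleting the union, the girth at level $l'+32$ exceeds $\eta s/2$. By Lemma~\ref{lem:double}, the girth at level $l+\lambda$ exceeds $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manyQ}(a)]
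Take $G=(k+10)s$, so that $\lambda=\nu+O(k)$. If $X$ is dependent, Lemma~\ref{lem:obstruction} gives a present $d$-obstruction. By Lemma~\ref{lem:union}(c) and Proposition~\ref{prop:girth}(a) with $l=d-\lambda$, this has probability at most $d^{O(d)}s^{-(d-\lambda-4)}$. This bound is trivially valid if $d\le\lambda$. Now apply~\eqref{eq:nu}.
\end{proof}

\section{Large obstructions}\label{sec:large}

We fix the remaining parameters, with $C_1$ a sufficiently large constant:
\[
M=\lceil k^{2/3}\rceil,\qquad m=Ms,\qquad G=6m,\qquad \Lambda=\nu+\lceil C_1k^{2/3}\log k\rceil,\qquad d_1=d-\Lambda .
\]
Then $G\le2ks$ and $\Lambda\ge\lambda(G)$. Write $\gamma=\gamma(k,d)$ and $\Delta=J(3\Lambda+5)$. In this section and the next, an event is \emph{likely} if it fails with probability at most $d^{O(d)}s^{-\gamma+\Delta}$. By~\eqref{eq:nu},
\begin{equation}\label{eq:final}
d^{O(d)}s^{-\gamma+\Delta}\le d^{O(d)}s^{-\gamma+O(k^{2/3}\log^2k)}\le d^{O(d)}s^{-\gamma+O(k^{3/4})}.
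\end{equation}
So it suffices to show that the conclusions we want are likely. We may assume $\gamma>\Delta$, since otherwise every event is likely.

\subsection{The growth of the rank}

\begin{lemma}\label{lem:rank}
It is likely that every present $d_1$-obstruction has more than $G$ keys, and that every present set $I$ has $\dim K_{d_1}(I)\le2m$.
\end{lemma}

\begin{proof}
For $1\le j\le J$, put $e_j=\lfloor d-k+k2^{-j}\rfloor-2\Lambda$. Then $e_J\le\dots\le e_1<d_1$. By the definition of $\gamma$,
\[
j(e_j-\Lambda-4)\ge j(d-k+k2^{-j})-j(3\Lambda+5)\ge\gamma-\Delta>0 .
\]
So Proposition~\ref{prop:girth}(a) with $l=e_1-\Lambda$ gives the first claim. Proposition~\ref{prop:girth}(b) with $l=e_j-\Lambda$ shows that the following is likely.
\begin{equation}\label{eq:stage}
\parbox{0.85\textwidth}{For each $j\le J$, every present set $I$ has a subset $I_j$ of at least $|I|/2^{j-1}-\sqrt s$ keys whose girth at level $e_j$ exceeds $G$.}
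\end{equation}

Let $\delta=k^{-1/3}$, $\theta=2\mathrm H(\delta)$ and $b=\lceil6k^{2/3}\rceil$. Call level $l$ \emph{loaded} for $I$ if some $Y\subseteq I$ has girth above $G$ at level $l-1$ and satisfies $\dim K_{l-1}(Y)\ge m$. Call it \emph{wasted} if it is loaded but $r_l(I)-r_{l-1}(I)<(1-\theta)s$. For fixed $I$ and fixed lower levels, Lemma~\ref{lem:increment} shows that a level is wasted with probability at most $2^se^{-\delta m}\le e^{-\delta m/2}$. So a fixed $I$ has $b$ wasted levels with probability at most $2^de^{-b\delta m/2}\le2^de^{-3ks}$. Since $\sum_I\pi(I)\le e^{2ks}$, we may assume that every present set has fewer than $b$ wasted levels.

The rest is deterministic. Let $I$ be present and put $N=|I|$. By Lemma~\ref{lem:union}(c), we may assume $N\le(k+10)s$. We will show that $r_{d_1}(I)\ge N-m-\sqrt s$, which proves the lemma. If a level $l>e_j$ is not loaded, then $\dim K_{l-1}(I_j)<m$, so~\eqref{eq:stage} gives
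\begin{equation}\label{eq:idle}
r_{l-1}(I)\ge r_{l-1}(I_j)\ge N/2^{j-1}-m-\sqrt s .
\end{equation}
Hence we are done if some level in $(e_1,d_1]$ is not loaded. Otherwise, let $j\le J$ be largest such that all levels in $(e_j,d_1]$ are loaded. Then
\[
r_{e_j}(I)\ge N/2^j-m-\sqrt s .
\]
For $j<J$, this follows from~\eqref{eq:idle} applied to a level in $(e_{j+1},e_j]$ that is not loaded. For $j=J$, the right-hand side is negative.

There are at least $k(1-2^{-j})+\Lambda$ levels in $(e_j,d_1]$. All but at most $b$ of them raise the rank by at least $(1-\theta)s$. We have $\theta\le1/2$ and $\theta k=O(k^{2/3}\log k)$, so $(1-\theta)(\Lambda-b)\ge\theta k+10$ when $C_1$ is large. Therefore
\[
r_{d_1}(I)-r_{e_j}(I)\ge(1-\theta)\bigl(k(1-2^{-j})+\Lambda-b\bigr)s\ge\bigl(k(1-2^{-j})+10\bigr)s\ge N(1-2^{-j}).
\]
Adding the last two bounds gives $r_{d_1}(I)\ge N-m-\sqrt s$.
\end{proof}

\subsection{The top levels}

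The last $\Lambda$ levels remove almost all of the remaining dependencies.

\begin{proposition}\label{prop:corank}
The following two statements are likely.
\begin{enumerate}
\item Every present $d$-obstruction has more than $G$ optional keys.
\item The rank of $X^+$ is greater than $|X^+|-M$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a fixed set $I$ and $1\le j\le M$, let $\cE(I,j)$ be the event that both of the following hold:
\begin{itemize}[itemsep=1pt,topsep=3pt]
\item at level $d_1$, the girth of $I$ exceeds $G$, and $\dim K_{d_1}(I)\le2m$;
\item there are $d$-obstructions $Z_1,\dots,Z_j\subseteq I$ all of whose combinations have at least $5m$ keys.
\end{itemize}
Fix the levels up to $d_1$ so that the first condition holds. By~\eqref{eq:info}, $K_{d_1}(I)$ has two disjoint information sets $B_1,B_2$, of total size at most $4m$. The $d_1$-obstructions in $I$ lie in at most $(s+1)^d$ cosets of $K_{d_1}(I)$, one for each choice of the odd characters. So there are at most $2^{3m}$ of them. Any combination with at least $5m$ keys has at least $m\ge js$ keys outside $B_1\cup B_2$. Lemma~\ref{lem:survive} with $q=s$ and $t=\Lambda$ now gives
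\begin{equation}\label{eq:top}
\Pr[\cE(I,j)]\le\bigl(2^{3m}\,2^{-\Lambda s/8}\bigr)^j\le2^{-j\Lambda s/16}.
\end{equation}
From now on, assume the conclusion of Lemma~\ref{lem:rank}. Then the first condition holds for every present $I$.

(a) Suppose that $Y$ is a present $d$-obstruction whose set $W$ of optional keys has size at most $G$. The set $F\cup W$ is present and contains $Y$, and $|Y|>G$. So $\cE(F\cup W,1)$ holds. By Lemma~\ref{lem:union}(a), \eqref{eq:sums} and~\eqref{eq:top}, such a present $W$ exists with probability at most
\[
(2eks/G)^G\,2^{-\Lambda s/16}\le2^{6Ms\log k-\Lambda s/16}.
\]
This is negligible when $C_1$ is large.

(b) Assume (a). By Lemma~\ref{lem:obstruction}, every nonempty zero set in $X^+$ then has more than $G$ keys, since query keys are not optional. Extend a basis of $Q$ to a basis $I$ of $X^+$. Then $I$ is present. Suppose that there are $M$ keys $x_1,\dots,x_M$ in $X^+\setminus I$. Let $Z_a\subseteq I$ be the set whose vectors sum to $v_d(x_a)$. Each $Z_a$ is a $d$-obstruction. Any combination of the $Z_a$ becomes a nonempty zero set when we add the corresponding keys $x_a$, so it has at least $G-M\ge5m$ keys. Hence $\cE(I,M)$ holds. Such a present $I$ exists with probability at most $e^{2ks}2^{-M\Lambda s/16}$. This is negligible, because $M\Lambda\ge C_1k^{4/3}$.
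\end{proof}

We have not yet used any bound on $|Q|$. Since $X\subseteq X^+$, Proposition~\ref{prop:corank}(b) and~\eqref{eq:final} prove Theorem~\ref{thm:manyQ}(b).

\section{Removing the last dependencies}\label{sec:last}

We now assume $|Q|\le s^{9/10}$ and prove Theorem~\ref{thm:main}. Recall that the free classes of the first light level were divided into at most $5k$ groups. Everything proved so far holds for each choice of the index $i$ of the resampled group. Let $\cF_i$ be the event that $X$ contains a zero set with optional keys in at least $s^{4/5}$ classes of the $i$th group.

\begin{lemma}\label{lem:spread}
It is likely that $X$ is independent or that some $\cF_i$ holds.
\end{lemma}

\begin{proof}
Use any one index to define $X^+$. Assume the conclusions of Lemma~\ref{lem:light} and Proposition~\ref{prop:corank}(a). In particular, there is a light level. The classes of the first light level that are not free have total weight at most $|Q|L\le s$. By Lemma~\ref{lem:union}(b), we may assume that every present set has fewer than $6s$ keys in these classes.

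If $X$ is dependent, then by Lemma~\ref{lem:obstruction} it contains a zero set $Y\cup\{x\}$ in which $Y$ is a present $d$-obstruction. The set $Y$ has more than $G\ge7s$ optional keys, and so more than $s$ of them lie in free classes. They occupy at least $s/(6L)$ free classes. Some group contains at least $s/(30kL)\ge s^{4/5}$ of these classes.
\end{proof}

\begin{lemma}\label{lem:swap}
For each $i$, it is likely that $\cF_i$ does not hold.
\end{lemma}

\begin{proof}
Define $h'$, $X'$ and $X^+$ using the $i$th group $A$. Let $\cF'$ be the event that $X$ contains a zero set that meets $X\setminus X'$ in at least $\sqrt s$ classes of $A$.

We first show that $\Pr[\cF']\ge\Pr[\cF_i]/2$. Fix all tables of $h$ so that $\cF_i$ holds. Choose a zero set that witnesses this, and choose one of its optional keys from each of at least $s^{4/5}$ classes of $A$. The chosen keys use different new table entries, so their values under $h'$ are independent and uniform. Also, $h'|_Q=h|_Q$ is fixed. Hence the chosen keys lie outside $X'$ independently, each with probability at least $1/k$. The expected number outside $X'$ is at least $s^{4/5}/k\ge2\sqrt s$. By Chebyshev's inequality, at least $\sqrt s$ of them lie outside $X'$ with probability at least $1/2$.

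We next bound $\Pr[\cF']$. Condition on $\der h$ and on all entries of $\widehat h$ that were not resampled. For each class in $A$, condition also on the \emph{unordered} pair formed by its old and its new entry. It remains to decide which entry is the old one, and these decisions are independent fair coin flips. The classes in $A$ contain no query keys. So changing one decision exchanges $X$ and $X'$ inside that class and has no other effect. In particular, $X^+$ and $X\triangle X'$ are determined by the conditioning.

Consider a zero set in $X^+$ that meets $X\triangle X'$ in at least $\sqrt s$ classes of $A$. It is contained in $X$ for at most one outcome of the coin in each of these classes, and hence with probability at most $2^{-\sqrt s}$. If the rank of $X^+$ exceeds $|X^+|-M$, then $X^+$ contains fewer than $2^M$ zero sets. Therefore
\[
\Pr[\cF_i]\le2\Pr[\cF']\le2\Pr\bigl[\operatorname{rank}(X^+)\le|X^+|-M\bigr]+2^{M+1-\sqrt s}.
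\]
The last term is negligible, and Proposition~\ref{prop:corank}(b) bounds the first.
\end{proof}

By Lemmas~\ref{lem:spread} and~\ref{lem:swap} and a union bound over the at most $5k$ indices, it is likely that $X$ is independent. Together with~\eqref{eq:final}, this proves Theorem~\ref{thm:main}.

\section{Lower Bound for Tornado Tabulation}\label{sec:lower}

In this section $\der h_0$ is random again, and we call position $c$ of the derived key level $0$. So there are $d+1$ levels. We use one simple fact repeatedly. In a position where $n$ characters are possible, the differences of derived keys lie in a space of dimension $n-1$.

For Theorem~\ref{thm:lower}(a), take any $(d+1)s+2$ keys from $\{0\}^{c-2}\times\{0,\dots,d+1\}\times\Sigma$. The differences of their derived keys lie in a space of dimension $(d+1)+(d+1)(s-1)=(d+1)s$. So the rank of the derived keys is at most $(d+1)s+1$.

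For part (b), we let groups of $2^j$ keys stay together until too few levels are left to separate them.

\begin{lemma}\label{lem:hard}
Let $j\ge1$, $c\ge j+2$ and $0\le u\le d$. Let $Y\subseteq\Sigma^2$ satisfy $(2^j-1)|Y|>j+u(s-1)$. Then the derived keys of $\{0\}^{c-j-2}\times\{0,1\}^j\times Y$ are linearly dependent with probability at least $s^{-j(d+1-u)}$.
\end{lemma}

\begin{proof}
Write a key as $(z,y)$ with $z\in\{0,1\}^j$ and $y\in Y$. Consider the event that, in each of $\der h_0,\dots,\der h_{d-u}$ and for each of the $j$ binary positions, the entries for the characters $0$ and $1$ are equal. It has probability $s^{-j(d+1-u)}$. On this event, induction on the level shows that keys with the same $y$ agree at the levels $0,\dots,d-u$.

For $z\ne0$, consider the difference of the derived keys of $(z,y)$ and $(0,y)$. It is supported on the $j$ binary positions and the last $u$ levels. So these $(2^j-1)|Y|$ differences lie in a space of dimension $j+u(s-1)$, and they are linearly dependent. Each key $(z,y)$ with $z\neq0$ occurs in only one difference. Hence the derived keys are linearly dependent.
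\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $j$ attain the minimum in the definition of $\gamma=\gamma(k,d)$, and let $j_0=\lceil\log(2k)\rceil$. Since $d-k\ge1$,
\[
j(d-k)<\gamma\le j_0(d-k+1)\le2j_0(d-k).
\]
So $j<2j_0<2\log k+4$. It follows that $c\ge j+2$ and $s\ge2^{j+2}$.

Take $|Y|=\lfloor ks/2^j\rfloor\le s^2$, so that there are at most $ks$ keys. Put $\kappa=k(1-2^{-j})\ge1/2$ and $u=\max\{0,\lfloor\kappa\rfloor-1\}$. Then $\kappa\ge u+1/2$, and therefore
\[
(2^j-1)|Y|\ge\kappa s-2^j\ge us+2^j>j+u(s-1).
\]
Also $u\ge\kappa-2$, so
\[
j(d+1-u)\le j(d-\kappa+3)=\gamma+3j\le\gamma+6\log(4k).
\]
Lemma~\ref{lem:hard} completes the proof.
\end{proof}

Finally, let $c\ge3$ and $d\ge4$, and take $j=1$, $u=4$ and $|Y|=4s$ in Lemma~\ref{lem:hard}. This gives $8s$ keys whose derived keys are linearly dependent with probability at least $s^{-(d-3)}$. For fixed $d$ and $\mu=8s$, the expression~\eqref{eq:old} is of order $s^{-(d-2)}$. So that formula cannot be extended to $\mu=8s$.

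\end{document}
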